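# Clustering Algorithms for Approximation-Stable Instances of Sparsest Cut

Claude

*Autonomous unpublished manuscript*

**Abstract**

An instance of Sparsest Cut is $(c,\varepsilon)$-stable if every $c$-approximate cut agrees with an unknown target clustering on all but an $\varepsilon$ fraction of the vertices. In 2009, Balcan asked whether this assumption lets one find a clustering of low error when $c$ is below the $O(\sqrt{\log n})$ factor known for the worst case.

We show that every constant $c>1$ suffices. We give a polynomial-time algorithm with error $\tilde O(\varepsilon\sqrt{\log n\log(1/\varepsilon)})$, which is always $O(\varepsilon\log n)$. If both target clusters have at least $C\varepsilon n\sqrt{\log n}\log\log n$ vertices, we obtain an approximation scheme, and hence error $\varepsilon$.

For balanced targets, our algorithm is robust: on any graph, it either returns a near-optimal cut or reports that the assumption fails. For robust algorithms, our range of $\varepsilon$ is optimal up to a $\log\log n$ factor, unless the worst-case guarantee for Sparsest Cut can be improved.

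## 1 Introduction

### 1.1 Overview

A standard way to split a data set into two clusters is to build a weighted similarity graph $G=(V,E,w)$ and look for a cut of small *sparsity*

$$\Phi(S)=\frac{w(S,V\setminus S)}{|S|\cdot|V\setminus S|}.$$

The best approximation factor known for this problem is $O(\sqrt{\log n})$, due to Arora, Rao and Vazirani [3]. A recent preprint [15] shows that achieving any constant factor is NP-hard.

In clustering, however, sparsity is only a proxy. The user wants to recover some correct partition of the data. A $c$-approximation algorithm is guaranteed to help only if all $c$-approximate cuts resemble that partition. Balcan, Blum and Gupta [6] proposed making this assumption explicit.

**Definition 1.1.** (APPROXIMATION STABILITY) *For $S,S'\subseteq V$, let*

$$\operatorname{dist}(S,S')=\frac{\min\{|S\triangle S'|,\ n-|S\triangle S'|\}}{n}.$$

*Fix a target cut $R$, not known to the algorithm. The error of a cut $S$ is $\operatorname{dist}(S,R)$. The graph is $(c,\varepsilon)$-stable if every cut whose sparsity is at most $c$ times the optimum has error at most $\varepsilon$. The balance of the target is $\tau=\min\{|R|,n-|R|\}/n$.*

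For $k$-median, they showed that $(1+\alpha,\varepsilon)$-stability yields error $O(\varepsilon/\alpha)$ in polynomial time, and error $\varepsilon$ if the target clusters are large. This holds even when finding a $(1+\alpha)$-approximation is NP-hard in general. Balcan [5] posed the corresponding question for Sparsest Cut as an open problem (see also [6]). To our knowledge, no guarantee was known for $c=o(\sqrt{\log n})$.

**Our results.** We prove analogues of both $k$-median results for every constant $c>1$.

**Informal Theorem.** *Given a $(c,\varepsilon)$-stable graph, our algorithm finds a cut of error*

$$O\Big(\varepsilon\sqrt{\log n}\,\big(\sqrt{\log(1/\varepsilon)}+\log\log n\big)\Big).$$

This bound is $O(\varepsilon\log n)$ for $\varepsilon\ge 1/n$. For $\varepsilon<1/n$, we recover the target exactly.

**Informal Theorem.** *If in addition $\tau> C\varepsilon\sqrt{\log n}\log\log n$, our algorithm finds a cut of nearly optimal sparsity. In particular, its error is at most $\varepsilon$.*

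Neither theorem assumes anything about degrees or eigenvalues, and the smaller cluster may be a polynomially small fraction of the graph. The formal statements in Section 3 also cover growing $c$.

We do not know how to test stability, so it is useful to have an algorithm whose answers can be trusted on every input. Following [14], we call such an algorithm *robust*.

**Informal Theorem.** *For targets of constant balance, there is a robust algorithm whenever $\varepsilon<1/(C\sqrt{\log n}\log\log n)$. Conversely, a robust algorithm for $(c,\varepsilon)$-stable graphs estimates the optimal sparsity of every graph within a factor $O(c^2/\varepsilon)$.*

For constant $c$, our guarantees are therefore meaningful when $\varepsilon$ is below roughly $1/\sqrt{\log n}$. We do not obtain error $O(\varepsilon)$ for all $\varepsilon$. By the last theorem and [15], no robust algorithm handles constant $c$ and constant $\varepsilon$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Whether a non-robust algorithm can do so remains open.

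### 1.2 Prior Research

Approximation stability was introduced in [6] for the $k$-median, $k$-means and min-sum objectives. Awasthi, Blum and Sheffet [4] gave approximation schemes for stable instances of the first two. Kwok, Lau, Lee, Oveis Gharan and Trevisan [12] considered the definition for conductance and showed that a large gap between the second and third eigenvalues implies stability.

Bilu and Linial [8] studied a different notion, under which the optimum survives perturbations of the weights. Makarychev, Makarychev and Vijayaraghavan [14] gave a robust algorithm for Max Cut in that setting, together with a lower bound for robust algorithms in terms of worst-case approximability. Our lower bound has the same form.

**Other Related Research.** The closest algorithmic result is that of Arora, Ge and Sinop [2]. They find a nearly optimal sparsest cut in time $2^{O(r)}\operatorname{poly}(n)$ if all sets of size $O(n/r)$ expand $\Omega(\sqrt{\log n\log r})$ times more than the optimum. Our treatment of balanced targets is similar in spirit. However, stability does not imply their condition, since sets of fewer than $\varepsilon n$ vertices may expand almost as poorly as the optimum. Their condition also forces $r$ to be large when the optimal set is small.

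Zhu, Lattanzi and Mirrokni [17] and Orecchia and Zhu [16] find small clusters inside which a random walk mixes rapidly. Stability gives no such bound on the mixing time.

**Comparison of Techniques.** We use the Crude SDP for Small Set Expansion and its local optimality property from Makarychev, Makarychev and Vijayaraghavan [13]. Crude SDPs originate in [11]. In [13], the program is analyzed, using heavy and light vertices, when the cut edges are random, and also when the cluster is a spectral expander. We have only a lower bound on some of the cuts inside the cluster.

We also use recursive expander decomposition [10], the cut improvement method of Andersen and Lang [1], and orthogonal separators [9] as applied by Bansal et al. [7].

### 1.3 Our Techniques

Let $T$ be the smaller side of an optimal cut, and let $b$ be the weight of that cut. Moving slightly more than $2\varepsilon n$ vertices across the cut must increase its weight by a constant factor. So every set of about this size has boundary $\Omega(b)$, even though it may be much smaller than $T$. Breaking $T$ into $K$ pieces of at least this size then costs $\Omega(Kb)$. Once $K$ exceeds the loss of SDP rounding, a cheap SDP solution cannot spread $T$ out.

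Our goal is a *cover*: a set that contains almost all of $T$ and at most $\delta n$ further vertices. Minimum cut computations turn a cover into a near-optimal cut.

**Covering.** If $T$ is large, we decompose the graph into expanders. Stability forces almost all vertices into $\tilde O(\sqrt{\log n})$ pieces, and we can try all unions of these pieces.

If $T$ is small, this fails, because the cost of the decomposition may be concentrated on $T$. We use the Crude SDP instead, whose cost on the edges touching $T$ is $O(b)$ whatever the rest of the graph is. We show that its solution splits $T$ into a constant number of balls, each with $O(|T|)$ vertices, and a *dispersed* remainder.

**Peeling.** To bound the remainder, we repeatedly remove tiny sets of small boundary. Either the process stops early, which certifies that the remainder is negligible outside the removed set, or it collects more than $2\varepsilon n$ vertices with small total boundary. The second outcome is consistent with stability only if $T$ is very small, and then a trivial clustering has low error.

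**Organization.** Section 2 contains definitions and two basic lemmas. Section 3 states the covering and peeling theorems and derives our algorithms from them. The two theorems are proved in Sections 4 and 5, and the lower bound in Section 6.

## 2 Preliminaries

Edge weights are positive integers written in binary, and logarithms are to base 2. We write $w(A,B)$ for the weight of the edges between $A$ and $B$, and $w(S)=w(S,V\setminus S)$. In another graph $H$, the boundary weight is $w_H(S)$. We assume that $G$ is connected, since otherwise any component is an optimal cut.

Throughout, $\Phi^*$ is the optimal sparsity, $T$ is an optimal cut with $s=|T|\le n/2$, and $b=w(T)$. Thus

$$b/s\ \le\ n\Phi^*\ \le\ 2b/s. \tag{1}$$

We fix constants $\alpha\in(0,1]$ and $\delta\in(0,\alpha/24]$. The parameter $c\ge1+\alpha$ may depend on $n$. Let

$$\beta=\frac{c-1}{2},\qquad \Lambda=2+\frac{\sqrt{\log n}}{c}.$$

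Then $\beta\ge\alpha c/4$, because $c(1-\alpha/2)\ge1$. Our algorithms are randomized and fail with exponentially small probability. The exponent in the running time is $O(1/\alpha)$.

### 2.1 Consequences of Stability

The function $\operatorname{dist}$ satisfies the triangle inequality. In a $(c,\varepsilon)$-stable graph, we therefore have $|s-\tau n|\le\varepsilon n$, and every cut $S$ with $\operatorname{dist}(S,T)>2\varepsilon$ has $\Phi(S)>c\Phi^*$.

**Lemma 2.1.** *Let $G$ be $(c,\varepsilon)$-stable.*

*(a) If $Z\subset T$ and $|Z|,|T\setminus Z|>2\varepsilon n$, then $w(Z,T\setminus Z)\ge\beta b$.*

*(b) If $Z\subset V$ and $2\varepsilon n<|Z|\le\alpha s/8$, then $w(Z)\ge\beta b$.*

*Proof.* (a) Both $Z$ and $T\setminus Z$ are at distance more than $2\varepsilon$ from $T$, and their complements have at least $n-s$ vertices. Hence

$$b+2w(Z,T\setminus Z)=w(Z)+w(T\setminus Z)>c\Phi^*s(n-s)=cb.$$

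(b) The cut $T\triangle Z$ is at distance more than $2\varepsilon$ from $T$. Each of its sides has at least $1-\alpha/8$ times the size of the corresponding side of $T$. Hence

$$b+w(Z)\ge w(T\triangle Z)>c(1-\alpha/8)^2b\ge(c-\alpha c/4)b\ge(1+\beta)b.\qquad\square$$

### 2.2 Covers

**Definition 2.2.** *A set $A\subseteq V$ is a cover if $|T\setminus A|\le\delta s$ and $|A|\le s+\delta n$.*

The following procedure is a variant of the one in [1].

**Lemma 2.3.** *There is a polynomial-time procedure that maps each non-empty set $A$ to a cut $\operatorname{Improve}(A)$. If $A$ is a cover, this cut has sparsity at most $(1+24\delta)\Phi^*$.*

*Proof.* If $|A|>n/2$, first delete arbitrary vertices until $|A|=\lfloor n/2\rfloor$. For a cover, this happens only when $s>n/4$, and at most $\delta n\le4\delta s$ vertices are deleted. So afterwards $|T\setminus A|\le5\delta s$.

Let $q(Z)=|A|-|Z\triangle A|$. We return the set $Y$ that minimizes $w(Y)/q(Y)$ subject to $q(Y)>0$. This minimum is less than $\lambda$ exactly when

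$$\min_Z\big(w(Z)+\lambda|Z\triangle A|\big)<\lambda|A|.$$

The left side is a minimum cut problem, so binary search finds $Y$. Since $q(\varnothing)=0$ and $q(V)\le0$, the set $Y$ is a cut.

Put $x=|Y\triangle A|$. The function $y(n-y)$ is concave and $|A|\le n/2$, so its minimum on $[|A|-x,|A|+x]$ is attained at the left endpoint. Thus $|Y|(n-|Y|)\ge q(Y)(n-|A|)$.

For a cover, we have $q(T)=s-2|T\setminus A|\ge(1-10\delta)s$ and $n-|A|\ge(1-2\delta)(n-s)$. Therefore

$$\Phi(Y)\le\frac{b}{q(T)(n-|A|)}\le\frac{\Phi^*}{1-12\delta}\le(1+24\delta)\Phi^*.\qquad\square$$

We call a cut *near-optimal* if its sparsity is at most $(1+24\delta)\Phi^*$. Note that $1+24\delta\le\min\{c,2\}$.

### 2.3 SDP Solutions and Dispersed Sets

An *SDP solution* on a set $X$ assigns a unit vector $\bar u$ to each $u\in X$ so that all inner products are non-negative and $d(u,v)=1-\langle\bar u,\bar v\rangle$ satisfies the triangle inequality. We let $\operatorname{Ball}(u,r)=\{v\in X:d(u,v)\le r\}$.

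**Definition 2.4.** (DISPERSED SET) *A set $X$ of vertices of a graph $H$ is $m$-dispersed with cost $\kappa$ if there is an SDP solution on $X$ such that $|\operatorname{Ball}(u,1/10)|<m$ for all $u\in X$, and*

$$w_H(X)+\sum_{uv\in E(H):\ u,v\in X}w_{uv}\,d(u,v)\le\kappa.$$

In particular, the only $1$-dispersed set is the empty set.

We use two known algorithms. The *expansion* of a graph $H$ on $N$ vertices is $\min_S w_H(S)/\min\{|S|,N-|S|\}$.

**Theorem 2.5.** ([3]) *There is a polynomial-time algorithm that, given a weighted graph on at most $n$ vertices, finds a cut whose expansion is within a factor $\rho=O(\sqrt{\log n})$ of the minimum.*

**Theorem 2.6.** (ORTHOGONAL SEPARATORS [9, 7]) *Let $\{x_u\}$ be at most $n$ vectors in the unit ball such that the squared distances among them and the origin satisfy the triangle inequality. Let $2\le M\le n$. For some $p\ge1/\operatorname{poly}(n)$ and $D_0=O(\sqrt{\log n\log M})$, one can sample in polynomial time a set $S$ such that:*

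1. *$\Pr(u\in S)=p\|x_u\|^2$ for all $u$;*
2. *$\Pr(u,v\in S)\le\Pr(u\in S)/M$ whenever $\|x_u-x_v\|^2\ge\frac1{10}\min\{\|x_u\|^2,\|x_v\|^2\}$;*
3. *$S$ separates $u$ and $v$ with probability at most $pD_0\|x_u-x_v\|^2$.*

We solve semidefinite programs up to an exponentially small additive error in the objective. The estimates below leave a factor of 2 for this error.

## 3 Covering, Peeling and Applications

We now state our two technical theorems and derive the algorithms from them.

**Theorem 3.1.** (COVERING) *I. Fix $\sigma\in(0,1/2]$, and let $K=C_0\Lambda\log\Lambda$, where $C_0$ is any sufficiently large constant depending on $\alpha,\delta,\sigma$. There is a polynomial-time algorithm that, given $G$ and $\psi>0$, outputs a set $L_\psi\subseteq V$ and a list of sets $\mathcal A_\psi$ such that:*

- *for every graph, if $\psi\ge2n\Phi^*/\delta$ and $|L_\psi|\le\delta n/2$, then $\mathcal A_\psi$ contains a cover;*
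- *if $G$ is $(c,\varepsilon)$-stable, $\varepsilon<1/(2K)$, $s\ge\sigma n$ and $\psi\le8n\Phi^*/\delta$, then $|L_\psi|\le\delta n/2$.*

*II. There is a polynomial-time algorithm that, given $G$, outputs a list of sets $\mathcal U$ with the following property. If $G$ is $(c,\varepsilon)$-stable and $m>2\varepsilon n$ is an integer, then there are $U\in\mathcal U$ and $X\subseteq T$ such that*

$$T\subseteq U\cup X,\qquad |U|\le160s/\alpha,$$

*and $X$ is $m$-dispersed in $G$ with cost $23b$.*

**Theorem 3.2.** (PEELING) *There is a polynomial-time algorithm that, given a weighted graph $H$ on $N\le n$ vertices, an integer $m\ge1$ and $\psi>0$, finds a set $J$ with $|J|<7m$ and $w_H(J)\le\psi|J|$. Moreover, if $|J|<m$, then every $m$-dispersed set $X$ of cost $\kappa$ in $H$ satisfies*

$$|X\setminus J|\le D\kappa/\psi,\qquad\text{where } D=O\big(\sqrt{\log n\log(2+N/m)}\big).$$

Let $\Psi$ be the set of powers of two between $1/n$ and $8w(E)/\delta$, where $w(E)$ is the total edge weight. For every cut $S$, the set $\Psi$ has an element in the interval $[2n\Phi(S)/\delta,\,4n\Phi(S)/\delta)$. We denote this element by $\psi(S)$.

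### 3.1 Large Clusters

In this subsection and the next, $\sigma=\alpha\delta/160$ and $K=C_0\Lambda\log\Lambda$. For constant $c$, we have $K=O(\sqrt{\log n}\log\log n)$.

**Theorem 3.3.** *There is a polynomial-time algorithm that finds a near-optimal cut in every $(c,\varepsilon)$-stable graph with $s>2K\varepsilon n$. In particular, it finds a cut of error at most $\varepsilon$ whenever $\tau>(2K+1)\varepsilon$. The algorithm does not need to know $\varepsilon$.*

---

**Algorithm for Large Clusters**

**Input:** a graph $G$. **Output:** a cut $Y$.

- Compute the list $\mathcal U$, and the lists $\mathcal A_\psi$ for all $\psi\in\Psi$.
- Apply $\operatorname{Improve}$ to every non-empty set in these lists.
- **return** the sparsest cut obtained.

---

**Analysis.** By Lemma 2.3, it suffices to show that some list contains a cover. Note that $\varepsilon<1/(2K)$. If $s\ge\sigma n$, then $\mathcal A_{\psi(T)}$ contains a cover by part I of Theorem 3.1.

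Suppose that $s<\sigma n$. Let $m=\lceil s/K\rceil>2\varepsilon n$, and take $U$ and $X$ from part II. Then $|U|\le\delta n$, so it remains to prove that $|X|\le\delta s$. If $m=1$, the set $X$ is empty. Otherwise, $m\le2s/K$.

For the analysis only, apply Theorem 3.2 to $H=G[T]$ with $\psi=\beta b/(7m)$. Here $D=O(\sqrt{\log n\log K})$. The resulting set $J$ satisfies $w(J,T\setminus J)<\beta b$. Also, $|T\setminus J|>s-7m\ge m$, provided that $K\ge16$. By Lemma 2.1(a), we must have $|J|<m$.

The set $X$ is $m$-dispersed with cost $23b$ in $G[T]$ as well. Hence

$$|X|\le m+\frac{23bD}{\psi}\le\frac{2s}{K}\Big(1+\frac{161D}{\beta}\Big).$$

Since $D/\beta=O(\Lambda\sqrt{\log K}/\alpha)$, this is at most $\delta s$ when $C_0$ is large enough. $\square$

### 3.2 Arbitrary Clusters

**Theorem 3.4.** *There is a polynomial-time algorithm that, given $\varepsilon\le1/2$ and a $(c,\varepsilon)$-stable graph, finds a cut of error*

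$$O\Big(\varepsilon\Big(\Lambda\log\Lambda+\frac{\sqrt{\log n\log(1/\varepsilon)}}{c}\Big)\Big).$$

*If $\varepsilon<1/n$, it finds the target exactly.*

If $\varepsilon<1/n$, the graph is $(c,0)$-stable and Theorem 3.3 applies. If $(320K/\alpha+3)\varepsilon>\delta$, every cut meets the stated bound with a suitable constant. So we assume that

$$1/n\le\varepsilon\le\delta/(320K/\alpha+3). \tag{2}$$

Let $m=\lfloor2\varepsilon n\rfloor+1\le3\varepsilon n$. Let $D=O(\sqrt{\log n\log(1/\varepsilon)})$ be the factor in Theorem 3.2 for $H=G$.

---

**Algorithm for Arbitrary Clusters**

**Input:** a graph $G$ and a parameter $\varepsilon$. **Output:** a cut.

- Run the Algorithm for Large Clusters and obtain a cut $Y$.
- Run the algorithm of Theorem 3.2 on $G$, with parameters $m$ and $\psi=23Dn\Phi(Y)/\delta$, and obtain a set $J$.
- If $|J|\ge m$, **return** a single vertex.
- Otherwise, **return** the sparsest among $Y$ and the cuts $\operatorname{Improve}(U\cup J)$, where $U\in\mathcal U$ and $U\cup J\ne\varnothing$.

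---

**Analysis.** We consider the two outcomes separately.

**Case I: $|J|<m$.** We show that the output is near-optimal, so its error is at most $\varepsilon$. If $s>2K\varepsilon n$, then $Y$ is already near-optimal. Otherwise, take $U$ and $X$ from part II of Theorem 3.1. By Theorem 3.2 and (1),

$$|T\setminus(U\cup J)|\le|X\setminus J|\le\frac{23bD}{\psi}=\frac{\delta b}{n\Phi(Y)}\le\delta s.$$

By (2), $|U\cup J|\le(320K/\alpha+3)\varepsilon n\le\delta n$. So $U\cup J$ is a cover.

**Case II: $|J|\ge m$.** Let

$$K'=\max\{2K,\ 168/\alpha,\ 2000D/(\beta\delta)\}.$$

We claim that $s\le K'\varepsilon n$. Suppose not. Then $\Phi(Y)\le2\Phi^*$ by Theorem 3.3, so $\psi\le92Db/(\delta s)$ by (1). Now $2\varepsilon n<|J|<21\varepsilon n\le\alpha s/8$, and

$$w(J)\le\psi|J|\le\frac{92\cdot21\,Db}{\delta K'}<\beta b.$$

This contradicts Lemma 2.1(b). Hence a single vertex has error at most $1/n+s/n+\varepsilon\le(K'+2)\varepsilon$. Since $\beta\ge\alpha c/4$, this is the required bound. $\square$

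### 3.3 A Robust Algorithm

**Definition 3.5.** *An algorithm is $(c,\varepsilon,\tau_0)$-robust if on every graph it either returns a $c$-approximate cut or reports failure, and it does not report failure on $(c,\varepsilon)$-stable graphs whose target has balance at least $\tau_0$.*

**Theorem 3.6.** *For every constant $\tau_0\in(0,1/2]$, there are $K=O(\Lambda\log\Lambda)$ and a polynomial-time algorithm that is $(c,\varepsilon,\tau_0)$-robust for all $\varepsilon<1/(2K)$.*

*Proof.* Use part I of Theorem 3.1 with $\sigma=\tau_0/2$ and $K\ge1/\tau_0$. Let $Y$ be the sparsest cut obtained by applying $\operatorname{Improve}$ to the non-empty sets in the lists $\mathcal A_\psi$, $\psi\in\Psi$. Return $Y$ if $|L_{\psi(Y)}|\le\delta n/2$, and report failure otherwise.

We always have $\psi(Y)\ge2n\Phi^*/\delta$. So whenever $Y$ is returned, $\mathcal A_{\psi(Y)}$ contains a cover, and $Y$ is near-optimal.

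Suppose that $G$ is stable with balance at least $\tau_0$. Then $s\ge(\tau_0-\varepsilon)n\ge\sigma n$, so $\mathcal A_{\psi(T)}$ contains a cover and $\Phi(Y)\le2\Phi^*$. Thus $\psi(Y)\le8n\Phi^*/\delta$, and the algorithm does not report failure. $\square$

## 4 Covering Algorithms

### 4.1 Decomposition into Few Expanders

We prove part I of Theorem 3.1. Call a set *large* if it has at least $n/K$ vertices, and *small* otherwise.

---

**Decomposition Algorithm**

**Input:** a graph $G$ and $\psi>0$. **Output:** $L_\psi$ and $\mathcal A_\psi$.

- Start with the single piece $V$.
- For each large piece $P$ with at least two vertices, run the algorithm of Theorem 2.5 on $G[P]$. If it finds a cut of expansion at most $\rho\psi$, split $P$ along this cut and process both sides in the same way.
- Let $L_\psi$ be the union of the small final pieces.
- Let $\mathcal A_\psi$ consist of all unions of $L_\psi$ with some of the large final pieces.

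---

**Analysis.** There are at most $K$ large final pieces, so $|\mathcal A_\psi|\le2^K=n^{o(1)}$.

Every large final piece is a single vertex or has expansion at least $\psi$. If $\psi\ge2n\Phi^*/\delta$, then by (1),

$$\sum_{P\text{ large}}\min\{|P\cap T|,|P\setminus T|\}\le b/\psi\le\delta s/2.$$

Let $A$ be the union of $L_\psi$ and the large pieces with $|P\cap T|\ge|P\setminus T|$. Then $|T\setminus A|\le\delta s/2$ and $|A\setminus T|\le|L_\psi|+\delta s/2$. This proves the first item.

For the second item, charge each split to the vertices on its smaller side, at most $\rho\psi$ per vertex. The piece containing a vertex at least halves each time the vertex is charged, and only large pieces are split. So the total weight of the edges between final pieces is

$$W\le\rho\psi n(1+\log K)\le\frac{16\rho b(1+\log K)}{\delta\sigma}.$$

Here we used $\psi\le8n\Phi^*/\delta\le16b/(\delta\sigma n)$.

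Merge the small pieces greedily into $g$ groups with sizes in $[n/K,2n/K)$, leaving fewer than $n/K$ vertices over. If $K\ge16/(\alpha\sigma)$, Lemma 2.1(b) applies to every group. Hence $g\beta b\le2W$, and

$$|L_\psi|\le(2g+1)\frac nK\le\Big(1+\frac{64\rho(1+\log K)}{\beta\delta\sigma}\Big)\frac nK.$$

Since $\rho/\beta=O(\Lambda/\alpha)$, this is at most $\delta n/2$ when $C_0$ is large enough. $\square$

### 4.2 Covering by Few Balls

We prove part II. The Crude SDP of [13] with size parameter $k$ minimizes $\sum_{uv\in E}w_{uv}d(u,v)$ over all SDP solutions on $V$ that satisfy

$$\sum_{v\in V}\langle\bar u,\bar v\rangle\le k\qquad\text{for all }u\in V. \tag{3}$$

---

**Ball Enumeration Algorithm**

**Input:** a graph $G$. **Output:** a list $\mathcal U$.

- For each $k=1,\dots,\lfloor n/2\rfloor$, solve the Crude SDP with parameter $k$.
- For each solution, add to $\mathcal U$ every union of at most $80/\alpha$ balls $\operatorname{Ball}(u,1/2)$, including the empty union.

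---

**Analysis.** Consider the solution for $k=s$. By (3), each ball of radius $1/2$ has at most $2s$ vertices. So the unions have at most $160s/\alpha$ vertices. By Lemma A.1,

$$\sum_{uv\in E:\ u,v\in T}w_{uv}d(u,v)\le2b. \tag{4}$$

Call $u\in T$ *heavy* if $|\operatorname{Ball}(u,0.1)\cap T|\ge m$. Let $u_1,\dots,u_\ell$ be a maximal set of heavy vertices with pairwise distances greater than $0.4$.

**Claim 4.1.** *We have $\ell\le80/\alpha$.*

*Proof.* Assume that $\ell\ge2$. For $t\in(0.1,0.2)$, the set $Z_{i,t}=\operatorname{Ball}(u_i,t)\cap T$ has at least $m$ vertices. It is disjoint from $\operatorname{Ball}(u_j,0.1)$ for $j\ne i$, so $T\setminus Z_{i,t}$ also has at least $m$ vertices. By Lemma 2.1(a),

$$\sum_{i=1}^{\ell}\int_{0.1}^{0.2}w(Z_{i,t},T\setminus Z_{i,t})\,dt\ge\frac{\ell\beta b}{10}.$$

By the triangle inequality, an edge $uv$ inside $T$ contributes at most $w_{uv}d(u,v)$ to each integral. It contributes to the $i$-th one only if an endpoint is within distance $0.2$ of $u_i$, which happens for at most two indices $i$. By (4), the sum is at most $4b$. Thus $\ell\le40/\beta\le80/\alpha$. $\square$

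So $U=\bigcup_i\operatorname{Ball}(u_i,1/2)$ belongs to $\mathcal U$. For $t\in(0.4,0.5)$, let

$$X_t=\{u\in T:\ d(u,u_i)>t\text{ for all }i\}.$$

An edge $uv$ inside $T$ is cut by $X_t$ for a set of values $t$ of measure at most $d(u,v)$. By (4), some $t$ satisfies $w(X_t,T\setminus X_t)\le20b$. Let $X=X_t$.

Then $T\subseteq U\cup X$. By maximality, every heavy vertex is within distance $0.4$ of some $u_i$, so $X$ has no heavy vertices. The restriction of the SDP solution to $X$ therefore shows that $X$ is $m$-dispersed. We have $w(X)\le b+20b$, and the edges inside $X$ contribute at most $2b$. The cost is at most $23b$. $\square$

## 5 Peeling Algorithm

We prove Theorem 3.2. For a graph $H'$, consider the following program, where $z_+=\max\{z,0\}$:

$$\min\sum_{uv\in E(H')}w_{uv}\|x_u-x_v\|^2$$

subject to $\sum_u\|x_u\|^2=1$, the triangle inequalities for squared distances among the vectors and the origin, and

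$$\sum_v\Big(\tfrac15\|x_u\|^2-\|x_u-x_v\|^2\Big)_+\le\tfrac m5\|x_u\|^2\qquad\text{for all }u. \tag{5}$$

Constraint (5) is convex in the Gram matrix, and auxiliary variables make the program an SDP. It is feasible, as orthogonal vectors of equal length show. Let $M=\max\{2,\lceil N/m\rceil\}$, let $D_0$ be as in Theorem 2.6, and put $D=16D_0$.

The rounding step follows [7].

**Lemma 5.1.** *Suppose that $H'$ has at most $N$ vertices. Given a feasible solution of value at most $\psi/(4D_0)$, we can find in polynomial time a non-empty set $Z$ with $|Z|\le6m$ and $w_{H'}(Z)\le\psi|Z|$.*

*Proof.* Sample $S$ by Theorem 2.6. Let $Z=S$ if $|S|\le6m$, and $Z=\varnothing$ otherwise.

Fix $u$ with $x_u\neq0$. By (5), at most $2m$ vertices $v$ satisfy $\|x_u-x_v\|^2<\|x_u\|^2/10$. Given $u\in S$, every other vertex lies in $S$ with probability at most $1/M$. Thus

$$\mathbb E\big[\,|S|\ \big|\ u\in S\big]\le2m+N/M\le3m.$$

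By Markov's inequality, $\Pr(u\in Z)\ge p\|x_u\|^2/2$. Summing over $u$ gives $\mathbb E|Z|\ge p/2$. Also, $\mathbb E\,w_{H'}(Z)\le\mathbb E\,w_{H'}(S)\le p\psi/4$.

The random variable $|Z|-w_{H'}(Z)/\psi$ therefore has expectation at least $p/4$. It never exceeds $N$, so it is positive with probability at least $p/(4N)$. Polynomially many samples suffice. $\square$

---

**Peeling Algorithm**

**Input:** a graph $H$ and parameters $m,\psi$. **Output:** a set $J$.

- Let $J=\varnothing$.
- While $|J|<m$ and $J\ne V(H)$:
  - Solve the program for $H'=H-J$. If the value found exceeds $\psi/(4D_0)$, leave the loop.
  - Otherwise, find $Z$ by Lemma 5.1 and add it to $J$.
- **return** $J$.

---

**Analysis.** Each step adds between $1$ and $6m$ vertices, so $|J|<7m$ at the end. Since $w_H(J\cup Z)\le w_H(J)+w_{H'}(Z)$, the inequality $w_H(J)\le\psi|J|$ holds throughout.

Suppose that $|J|<m$ at the end. Let $X$ be $m$-dispersed with cost $\kappa$, witnessed by vectors $\bar u$. We may assume that $X'=X\setminus J$ is non-empty. Then the algorithm stopped because the value was large, so the optimum of the program for $H'=H-J$ is at least $\psi/(8D_0)$.

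Set $x_u=\bar u/\sqrt{|X'|}$ for $u\in X'$, and $x_u=0$ for the other vertices of $H'$. The triangle inequalities involving the origin hold because the vectors $\bar u$ have unit length and non-negative inner products. For $u\in X'$, a term of (5) is positive only if $v\in X'$ and $d(u,v)<1/10$. There are fewer than $m$ such terms, each at most $\|x_u\|^2/5$. For $u\notin X'$, both sides of (5) vanish. So the solution is feasible.

Every edge of $H'$ that leaves $X'$ also leaves $X$, and $\|\bar u-\bar v\|^2=2d(u,v)$. Hence the value of this solution is at most $2\kappa/|X'|$. We conclude that $|X'|\le16D_0\kappa/\psi$. $\square$

## 6 Lower Bound for Robust Algorithms

**Theorem 6.1.** *Let $0<\varepsilon<1/4$, and suppose that there is a polynomial-time $(c,\varepsilon,1/2)$-robust algorithm for graphs on $2N$ vertices. Then, given a graph $H$ on $N$ vertices and $t>0$, one can distinguish in polynomial time between $\Phi^*(H)<t/c$ and $\Phi^*(H)\ge ct/\varepsilon$.*

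*Proof.* Take two copies of $H$, on vertex sets $V_0$ and $V_1$. Join corresponding vertices by edges of weight $tN$, and call the result $G$. (Rational weights can be scaled to integers.) Then $\Phi(V_0)=t$. Let $h=\Phi^*(H)$. We run the robust algorithm on $G$ and test whether it returns a cut of sparsity at least $t/2$.

Suppose that $h<t/c$. Taking the optimal cut of $H$ in both copies gives sparsity $h/2$. So any cut that the algorithm returns has sparsity at most $ch/2<t/2$.

Suppose that $h\ge ct/\varepsilon$, and let $S$ be a $c$-approximate cut of $G$. Put $z_i=\min\{|S\cap V_i|,|V_i\setminus S|\}$. Then

$$hN(z_0+z_1)/2\le w(S)\le ctN^2,$$

so $z_0+z_1\le2\varepsilon N$. The set $S$ differs from one of $\varnothing,V,V_0,V_1$ in exactly $z_0+z_1$ vertices. In the first two cases, one side of $S$ has $z_0+z_1$ vertices, and so $\Phi(S)\ge h/4>ct$, which is impossible. Therefore $\operatorname{dist}(S,V_0)\le\varepsilon$.

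Thus $G$ is $(c,\varepsilon)$-stable with target $V_0$, and the algorithm returns a $c$-approximate cut $S$. Since $z_0+z_1<N/2$, this cut separates more than $N/2$ of the matched pairs. Hence $\Phi(S)>t/2$. $\square$

For constant $c$, a robust algorithm with $\varepsilon=\omega(1/\sqrt{\log n})$ would thus estimate the optimal sparsity of every graph within a factor $o(\sqrt{\log n})$. No such polynomial-time algorithm is known.

Theorem 1.1 of the preprint [15] states that, for every constant $C>1$, it is NP-hard to distinguish $\Phi^*(H)\le a$ from $\Phi^*(H)>Ca$, given $H$ and $a$. Taking $t=2ca$ and $C=2c^2/\varepsilon$ gives the following corollary. It is our only result that depends on [15].

**Corollary 6.2.** *For constants $c>1$ and $\varepsilon\in(0,1/4)$, there is no polynomial-time $(c,\varepsilon,1/2)$-robust algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

## A Local Optimality of the Crude SDP

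The following is Lemma A.1 of [13], stated with weights and an additive error. We include the proof for completeness.

**Lemma A.1.** *Consider a solution of the Crude SDP with parameter $s$ whose value is within $1$ of the optimum. Then the edges with at least one endpoint in $T$ contribute at most $b+1\le2b$ to its value.*

*Proof.* Replace the vectors of all vertices of $T$ by one new unit vector orthogonal to all the others. The new distances are $0$ inside $T$ and $1$ between $T$ and $V\setminus T$. The other distances are unchanged and at most $1$, so the triangle inequalities still hold. The left side of (3) equals $s$ for $u\in T$ and does not increase for $u\notin T$. So the new solution is feasible.

In the new solution, the edges touching $T$ contribute exactly $b$, and all other edges contribute as before. The original solution is within $1$ of the optimum, and the lemma follows. $\square$
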